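\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Mixed problem with a moving separation]{The optimal range for parabolic mixed Dirichlet-conormal problems with a $\mathrm{Lip}(1,1/2)$ separation}
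\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the unique solvability in Sobolev spaces of the parabolic mixed Dirichlet-conormal problem in Reifenberg-flat cylinders, when the separation is locally close to a graph that is Lipschitz in space and only $1/2$-H\"older in time, with an arbitrarily large constant. For symmetric coefficients the range is $5/3-\epsi<p<5/2+\epsi$. The interval $[5/3,5/2]$ is optimal in every dimension $d\ge2$, already for the heat equation in a half space, and no weaker modulus of continuity in time gives an estimate for any $p\neq2$. We also obtain explicit ranges for non-symmetric coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the $L_p$ theory of the mixed problem
\begin{equation}\label{eq-main}
\begin{cases}
\cP u-\lambda u=D_ig_i+f&\text{in }\cQ^T,\\
\cB u=g_in_i&\text{on }\cN^T,\\
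u=0&\text{on }\cD^T
\end{cases}
\end{equation}
in a cylinder $\cQ^T=(-\infty,T)\times\Omega$, where $\Omega\subset\bR^d$, $d\ge2$, has outward normal $n$. The two parts $\cD^T$ and $\cN^T$ of the lateral boundary meet along a separation $\Gamma$, which moves in time. The operators are
$$
\cP u=-u_t+D_i(a^{ij}D_ju+a^iu)+b^iD_iu+cu,\qquad \cB u=(a^{ij}D_ju+a^iu)n_i.
$$
Writing $a=(a^{ij}(t,x))$, we fix $\Lambda\in(0,1]$ and $K,k\ge0$ such that $|a^i|+|b^i|+|c|\le K$ and, for all $\xi,\zeta\in\bR^d$,
\begin{gather}
a\xi\cdot\xi\ge\Lambda|\xi|^2,\qquad |a\xi|\le\Lambda^{-1}|\xi|,\label{eq-ell}\\
\tfrac12|(a-a^\top)\xi\cdot\zeta|\le k\,(a\xi\cdot\xi)^{1/2}(a\zeta\cdot\zeta)^{1/2}.\label{eq-skew}
\end{gather}
Condition \eqref{eq-skew} always holds with $k=\Lambda^{-2}$, and $k=0$ means that $a$ is symmetric.

The harmonic function $\operatorname{Im}(x^2+\ii x^1)^{1/2}$ shows that one cannot expect $Du\in L_4$, however smooth the data are; see Shamir \cite{Sh}. For elliptic equations with a Lipschitz separation, Besov and $L_p$ estimates are due to Savar\'e \cite{Sa1} and to Brown and Croyle \cite{BC}. Reifenberg-flat domains were treated in \cite{CDL1,DL1}. For recent work on non-tangential and second-order estimates, see \cite{DU,KL}.

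Moving separations were studied in $L_2$ by Savar\'e \cite{Sa2}. The work closest to ours is that of Choi, Dong, and Li \cite{CDL}. They considered symmetric coefficients with small mean oscillation, a Reifenberg-flat $\Omega$, and a separation close to the graph of a Lipschitz function of $m$ spatial variables. They solved \eqref{eq-main} for
\begin{equation}\label{eq-old}
\frac{2(m+2)}{m+3}<p<\frac{2(m+2)}{m+1}.
\end{equation}
Mixed norms and inhomogeneous boundary data were added in \cite{CDL3} and \cite{DL2}. The separation in \eqref{eq-old} may depend on $t$, but in each cylinder of radius $R$ it has to stay within a small multiple of $R$ of a graph that does not move. Thus the natural parabolic analogue of a Lipschitz separation, a $\mathrm{Lip}(1,1/2)$ graph, is covered only if its H\"older constant in time is small. For a large constant, the reverse H\"older inequality \cite[Lemma 3.12]{CDL} gives an unspecified exponent above $2$ which depends on that constant. Such graphs also occur in the parabolic Signorini problem, for which boundary Harnack inequalities were proved in \cite{PS,TL}.

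We determine the exponents that are admissible for all $\mathrm{Lip}(1,1/2)$ separations. By Theorem \ref{MT1}, for symmetric coefficients \eqref{eq-main} is uniquely solvable whenever
$$
5/3\le p\le 5/2,
$$
whatever the dimension and the constant of the graph. By Theorem \ref{MT2}, every other $p$ fails for some such graph, and the H\"older condition in time cannot be weakened. Theorem \ref{MT1} also contains the main theorem of \cite{CDL}. Under the hypotheses of that paper it gives a neighborhood of $[3/2,3]$ for every $m\ge1$, and $(4/3,4)$ for $m=0$. In all cases we drop the symmetry of $a$, at the price of a smaller range which is explicit in $k$. For $k>0$ we know this range to be optimal only for flat separations; see Remark \ref{rem-opt}.

We now outline the proof. The arguments in \cite{CDL} differentiate a model problem in $t$, which is impossible here. We use instead that the Dirichlet-to-Neumann operator of the heat equation in a half space has the symbol $(\ii\tau+|\xi|^2)^{1/2}$, whose argument is at most $\pi/4$ in absolute value. A one-sided derivative of order $s$ in the direction of the graph preserves the Dirichlet condition, no matter how the graph moves, and its symbol has argument at most $\pi s/2$. Testing with this derivative is therefore coercive for $s<1/2$. It follows that the integral of $u^2$ over the $r$-neighborhood of $\Gamma$ is $O(r^{2+s})$, and this is the origin of the number $5/2$. One-sided multipliers belong to the Wiener--Hopf method (see Eskin \cite{Es}), and the use of translations that preserve the Dirichlet condition goes back to Savar\'e \cite{Sa1}. In a half space, the link between the argument of a symbol and the boundary exponent is well known; see \cite{Es,DRSV}. We then interpolate the $L_2$ bound with a H\"older bound, in the spirit of Jerison and Kenig \cite{JK}, and pass to rough domains by compactness, as Byun and Wang \cite{BW1,BW2} do for the pure problems. A summation over scales bounds $u/\operatorname{dist}(\cdot,\Gamma)$ in $L_p$, and the estimates for the pure problems finish the proof.

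Section \ref{sec2} contains the notation and the statements. In Section \ref{sec3} we collect Poincar\'e inequalities, the $L_2$ theory, and local estimates. The model problem is treated in Section \ref{sec4}. The two theorems are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Notation and main results}\label{sec2}

\subsection{Notation}

Points are written $X=(t,x)$ with $x=(x^1,x')=(x^1,x^2,x'')$; the variable $x''$ is absent if $d=2$. Let $\Omega\subset\bR^d$ be a possibly unbounded domain, let $\cQ=\bR\times\Omega$, let $\cD$ be a relatively open subset of $\p\cQ$, and put
$$
\cN=\p\cQ\setminus\cD,\qquad\Gamma=\overline{\cD}\cap\overline{\cN}.
$$
A superscript $T$ denotes the intersection with $\{t<T\}$. We use the parabolic metric $\max\{|t-\tilde t|^{1/2},|x-\tilde x|\}$, and we set
$$
\bQ_R(X)=(t-R^2,t+R^2)\times B_R(x),\qquad\cQ_R(X)=\cQ\cap\bQ_R(X),
$$
$$
\delta(X)=\operatorname{dist}(X,\Gamma),\qquad\Sigma_r=\{X\in\cQ:\delta(X)<r\}.
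$$
The center is omitted when it is the origin. The average of $u$ over $E$ is $(u)_E$, and $p'=p/(p-1)$. We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $d,\Lambda,k,M$ and the exponents involved.

Let $C^\infty_{\cD}$ be the set of $\varphi\in C_c^\infty(\bR^{d+1})$ whose support does not meet $\overline{\cD}$. For $\tilde\cQ=(S,T)\times\Omega$ with $-\infty\le S<T\le\infty$, let $\cW_p(\tilde\cQ)$ be the closure of the restrictions of such functions in $W^{0,1}_p(\tilde\cQ)=\{u:u,Du\in L_p(\tilde\cQ)\}$.

\begin{definition}
A function $u\in\cW_p(\tilde\cQ)$ is a \emph{solution} in $\tilde\cQ$ with data $(g,f)$ if
\begin{equation}\label{eq-weak}
\begin{aligned}
\int_{\tilde\cQ}\big(-u\varphi_t+(a^{ij}D_ju+a^iu)D_i\varphi&+(\lambda u-b^iD_iu-cu)\varphi\big)\,dX\\
&=\int_{\tilde\cQ}(g_iD_i\varphi-f\varphi)\,dX
\end{aligned}
\end{equation}
for all $\varphi\in C^\infty_{\cD}$ supported in $\{t<T\}$. If $S>-\infty$, this includes the condition $u(S,\cdot)=0$. A \emph{local solution} in an open set $O\subset\bR^{d+1}$ is a function $u$ on $\cQ\cap O$ such that $\eta u\in\cW_2(\cQ)$ for all $\eta\in C_c^\infty(O)$, and \eqref{eq-weak} holds on $\cQ$ for all $\varphi\in C^\infty_{\cD}$ supported in $O$.
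\end{definition}

Since \eqref{eq-weak} expresses $u_t$ through $u$, $Du$, and the data, solutions with $L_p$ data are the same as the $\cH^1_{p,\tilde\cD}$ solutions of \cite{CDL}.

\subsection{Main results}

Fix $R_0\in(0,1]$ and $M\ge1$. The function $\phi$ in the next assumption may depend on time. This is the difference from \cite[Assumption 2.2]{CDL}.

\begin{assumption}[$\gamma;M$]\label{A1}
\begin{enumerate}[$(a)$]
\item To each $x_0\in\p\Omega$ and $R\in(0,R_0]$ there corresponds an orthogonal coordinate system in which
\begin{equation}\label{eq-reif}
B_R(x_0)\cap\{x^1>x_0^1+\gamma R\}\subset B_R(x_0)\cap\Omega\subset\{x^1>x_0^1-\gamma R\}.
\end{equation}
\item To each $X_0=(t_0,x_0)\in\Gamma$ and $R\in(0,R_0]$ there correspond such a coordinate system and a function $\phi$ on $\bR\times\bR^{d-2}$ with $\phi(t_0,x_0'')=x_0^2$ and
\begin{equation}\label{eq-lip}
|\phi(t,x'')-\phi(\tilde t,\tilde x'')|\le M\big(|t-\tilde t|^{1/2}+|x''-\tilde x''|\big),
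\end{equation}
for which
\begin{align*}
\p\cQ\cap\bQ_R(X_0)\cap\{x^2>\phi(t,x'')+\gamma R\}&\subset\cD,\\
\p\cQ\cap\bQ_R(X_0)\cap\{x^2<\phi(t,x'')-\gamma R\}&\subset\cN.
\end{align*}
\end{enumerate}
\end{assumption}

We speak of the \emph{stationary case} if every $\phi$ can be chosen independent of $t$, and of the \emph{flat case} if every $\phi$ can be chosen constant. These are the cases $m\le d-2$ and $m=0$ of \cite{CDL}. In both, $\Gamma$ itself may still depend on time.

\begin{assumption}[$\theta$]\label{A2}
We have $\big(|a-(a)_{\cQ_R(X_0)}|\big)_{\cQ_R(X_0)}\le\theta$ whenever $X_0\in\overline\cQ$ and $R\in(0,R_0]$.
\end{assumption}

Using backward cylinders here, as in \cite{CDL}, only changes $\theta$ and $R_0$ by constant factors. Put
$$
s_0=1-\frac2\pi\arctan k,\qquad s_1=1-\frac2\pi\arctan\sqrt{1+k^2}.
$$
With the H\"older exponent $\alpha=\alpha(d,\Lambda,M)\in(0,1/2)$ from Lemma \ref{lem-holder}, define
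\begin{equation}\label{eq-pstar}
p_*=\begin{cases}
2+s_1/(1-\alpha)&\text{in general},\\
2+s_0/(1-\alpha)&\text{in the stationary case},\\
4/(2-s_0)&\text{in the flat case}.
\end{cases}
\end{equation}
For symmetric coefficients $s_0=1$ and $s_1=1/2$, so that $p_*>5/2$, $p_*>3$, and $p_*=4$, respectively.

\begin{theorem}\label{MT1}
Let $p\in(1,\infty)$ satisfy $\max\{p,p'\}<p_*$. One can find $\gamma,\theta\in(0,1)$ depending only on $d,\Lambda,k,M,p$, and $\lambda_0>0$ depending also on $K$ and $R_0$, for which Assumptions \ref{A1} $(\gamma;M)$ and \ref{A2} $(\theta)$ imply the following.
\begin{enumerate}[$(a)$]
\item Let $S=-\infty$ and $\lambda\ge\lambda_0$. For all $g,f\in L_p(\tilde\cQ)$ there is exactly one solution $u\in\cW_p(\tilde\cQ)$, and
\begin{equation}\label{eq-est}
\|Du\|_{L_p(\tilde\cQ)}+\lambda^{1/2}\|u\|_{L_p(\tilde\cQ)}\le C\big(\|g\|_{L_p(\tilde\cQ)}+\lambda^{-1/2}\|f\|_{L_p(\tilde\cQ)}\big)
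\end{equation}
with $C=C(d,\Lambda,k,M,p)$.
\item Let $S=0$, $T<\infty$, and $\lambda=0$. For all $g,f\in L_p(\tilde\cQ)$ there is exactly one solution $u\in\cW_p(\tilde\cQ)$, and
$$
\|Du\|_{L_p(\tilde\cQ)}+\|u\|_{L_p(\tilde\cQ)}\le C\big(\|g\|_{L_p(\tilde\cQ)}+\|f\|_{L_p(\tilde\cQ)}\big),
$$
where $C$ depends also on $K$, $R_0$, and $T$.
\end{enumerate}
In particular, for symmetric coefficients this holds for every $M$ and every $p\in[5/3,5/2]$.
\end{theorem}

The second theorem shows that neither this interval nor the exponent $1/2$ in \eqref{eq-lip} can be improved.

\begin{theorem}\label{MT2}
Let $d\ge2$, $\Omega=\{x^1>0\}$, $\cP u=-u_t+\Delta u$, $\tilde\cQ=\cQ$, and $\cD=\{x^1=0,\ x^2>\phi(t)\}$.
\begin{enumerate}[$(a)$]
\item For each $p\in(1,\infty)\setminus[5/3,5/2]$ there is a bounded $\phi\in C^{1/2}(\bR)$ for which the conclusion of Theorem \ref{MT1} $(a)$ is false for every $\lambda>0$ and every $C$. If $p>5/2$, there is no solution in $\cW_p(\cQ)$ for $g=0$ and some $f\in C_c^\infty(\cQ)$.
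\item Let $p\in(1,\infty)\setminus\{2\}$ and $\lambda>0$. Let $\omega$ be a positive nondecreasing function on $(0,\infty)$ with $\omega(\tau)/\sqrt\tau\to\infty$ as $\tau\to0$. Then there is no $C$ such that $\|Du\|_{L_p}\le C\|g\|_{L_p}$ for all Lipschitz functions $\phi$ with modulus of continuity at most $\omega$ and all bounded $g$ with bounded support. Here $u\in\cW_2(\cQ)$ is the solution with data $(g,0)$.
\end{enumerate}
\end{theorem}

The examples in $(a)$ satisfy Assumptions \ref{A1} and \ref{A2} with $\gamma=\theta=0$.

\begin{remark}\label{rem-opt}
The last value in \eqref{eq-pstar} is the exact limit of integrability for every $k$. Let $a$ differ from the identity only in the entries $a^{12}=-k$ and $a^{21}=k$. Then $u=\operatorname{Im}(x^2+\ii x^1)^{s_0/2}$ is a local solution in the half space with $\phi=0$, $\lambda=0$, and zero data, and $Du$ is not locally in $L_{4/(2-s_0)}$. That non-symmetry can shrink the range was observed in \cite[Example 2.8]{CDL1}.

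For $k>0$ we do not know whether $2+s_1$ and $2+s_0$ are the best exponents that are independent of $M$. They are correct to first order as $k\to\infty$, since both of them and $4/(2-s_0)$ equal $2+\frac2{\pi k}+O(k^{-2})$. We also do not determine the best exponent for a fixed $M$.
\end{remark}

\section{Auxiliary results}\label{sec3}

From now on Assumption \ref{A1} holds with $\gamma\le1/48$, and $L=32M$. The lower-order coefficients are zero until the end of Section \ref{sec5}. The \emph{adjoint problem} is obtained by replacing $-u\varphi_t$ with $u\varphi_t$ and $a$ with $a^\top$ in \eqref{eq-weak}. Our hypotheses are invariant under time reversal and transposition, so every result below has an adjoint version.

\subsection{Poincar\'e inequality near the separation}

\begin{lemma}\label{lem-geo}
Let $0<r\le R_0/L$.
\begin{enumerate}[$(a)$]
\item If $\delta(X)\ge Lr$, then $\p\cQ\cap\bQ_r(X)$ is either contained in $\cD$ or disjoint from $\overline\cD$.
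\item If $X_0\in\Gamma$, $1<p<\infty$, and $u\in\cW_p(\cQ)$, then
$$
\|u\|_{L_p(\cQ_r(X_0))}\lesssim r\|Du\|_{L_p(\cQ_{Lr}(X_0))}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Otherwise $\bQ_r(X)$ meets both $\cD$ and $\cN$. A segment in $\p\cQ\cap\bQ_r(X)$ parallel to the time axis misses $\Gamma$, so it lies in one of these two sets. Hence there are points $(t,y)\in\cD$ and $(t,z)\in\cN$ in $\bQ_r(X)$ with the same time coordinate. By \eqref{eq-reif} at $y$ with $R=2|y-z|$, some point of $\p\Omega$ lies within $6\gamma|y-z|$ of $(y+z)/2$, and thus within $\frac23|y-z|$ of both $y$ and $z$. Substitute it for the one of $y,z$ that carries the same boundary condition at time $t$, and repeat. The pairs converge to a point of $\Gamma$ within distance $5r$ of $X$, a contradiction.

$(b)$ Let $X_0=0$ and use the coordinates for $R=8Mr\le R_0/4$. There is $z\in\p\Omega$ with $|z^1|\le\gamma R$, $z^2=4Mr$, and $z''=0$. Then $B_r(z)\subset B_R$. For $|t|<r^2$ and $y\in B_r(z)$ we have $y^2>3Mr>\phi(t,y'')+\gamma R$. Thus $u(t,\cdot)$ vanishes on $\p\Omega\cap B_r(z)$ for almost all such $t$. For functions with this property, \cite[Lemma 3.7]{CDL} states that
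$$
\|u(t,\cdot)\|_{L_p(\Omega\cap B_R)}\le C(d,p,r/R)\,R\,\|Du(t,\cdot)\|_{L_p(\Omega\cap B_{2R})}.
$$
It remains to integrate in $t$.
\end{proof}

The cylinders of radius $2r$ centered at a maximal $r$-separated subset of $\Gamma$ cover $\Sigma_r$. Therefore
\begin{equation}\label{eq-poin}
\int_{\Sigma_r}|u|^p\,dX\lesssim r^p\int_{\Sigma_{2Lr}}|Du|^p\,dX,\qquad u\in\cW_p(\cQ),\quad r\le\frac{R_0}{2L}.
\end{equation}
In particular $r^{-1}\|u\|_{L_p(\Sigma_r)}\to0$ as $r\to0$. We fix smooth functions $0\le\chi_r\le1$ which vanish near $\Gamma$, equal $1$ where $\delta\ge r$, and satisfy $|D\chi_r|^2+|\p_t\chi_r|\lesssim r^{-2}$.

\subsection{\texorpdfstring{$L_2$}{L2} estimate}

\begin{lemma}\label{lem-ibp}
\begin{enumerate}[$(a)$]
\item Let $u$ be a local solution in $O$ with locally square integrable data. Let $\Phi\in C^2(\bR)$ have $\Phi(0)=\Phi'(0)=0$ and bounded $\Phi''$. Then for $\eta\in C_c^\infty(O)$,
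\begin{equation}\label{eq-chain}
\int_\cQ\big(-\Phi(u)\eta_t+(aDu-g)\cdot D(\Phi'(u)\eta)+(\lambda u+f)\Phi'(u)\eta\big)\,dX=0.
\end{equation}
\item Let $1<p<\infty$. Let $u\in\cW_p(\cQ^T)$ be a solution with data $g,f\in L_p$, and let $v\in\cW_{p'}(\cQ)$ solve the adjoint problem with data $\tilde g,\tilde f\in L_{p'}$. If $T<\infty$, suppose that $v,\tilde g,\tilde f$ vanish for $t>T'$, where $T'<T$. Then
\begin{equation}\label{eq-dual}
\int_{\cQ^T}(g\cdot Dv-fv)\,dX=\int_{\cQ^T}(\tilde g\cdot Du-\tilde fu)\,dX.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We prove \eqref{eq-chain} together with the identity
\begin{equation}\label{eq-prod}
\int_\cQ\big(-uv\eta_t+(aDu-g)\cdot D(v\eta)-(a^\top Dv-\tilde g)\cdot D(u\eta)+(fv-\tilde fu)\eta\big)\,dX=0
\end{equation}
for $\eta\in C_c^\infty(\{t<T\})$. Letting $\eta$ increase to $1$ in \eqref{eq-prod} gives \eqref{eq-dual}.

Suppose first that $\eta$ vanishes near $\Gamma$. By a partition of unity we may assume that it is supported in a cylinder as in Lemma \ref{lem-geo} $(a)$. There the boundary condition does not depend on $t$. Mollification in time therefore preserves the class of test functions, and both identities follow in the usual way.

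For general $\eta$, apply this to $\eta\chi_r$. In \eqref{eq-prod}, the terms in which $\chi_r$ is differentiated are bounded by a constant times
$$
\int_{\Sigma_r\cap\operatorname{supp}\eta}\Big(\frac{|u||v|}{r^2}+(|Du|+|g|)\frac{|v|}r+(|Dv|+|\tilde g|)\frac{|u|}r\Big)\,dX.
$$
In \eqref{eq-chain} the same bound holds with $v=u$, $\tilde g=g$, and $p=2$. It tends to zero as $r\to0$, by H\"older's inequality and \eqref{eq-poin} applied to cutoffs of $u$ and $v$.
\end{proof}

\begin{proposition}\label{prop-L2}
Let $\lambda>0$ and $g,f\in L_2(\cQ)$. There is a solution $u\in\cW_2(\cQ)$ which satisfies \eqref{eq-est} with $p=2$ and has the following properties.
\begin{enumerate}[$(a)$]
\item Any solution in $\cW_p(\cQ)$, $2\le p<\infty$, with the same data equals $u$.
\item If the data vanish for $t<t_0$, so does $u$.
\item If the data have bounded support, then $u\in\cW_p(\cQ)$ for $1<p\le2$.
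\item If $g=0$ and $f\le0$, then $u\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The left-hand side of \eqref{eq-weak} is continuous in $u\in\cW_2(\cQ)$ for fixed $\varphi$. For $u=\varphi\in C^\infty_\cD$ it is at least $\Lambda\|D\varphi\|_{L_2}^2+\lambda\|\varphi\|_{L_2}^2$. Lions' form of the Lax--Milgram theorem \cite[Chapter III]{Li} gives a solution and the estimate.

Let $\varpi\ge0$ be bounded and Lipschitz, with $\varpi_t\le\epsi\varpi$ and $|D\varpi|\le\epsi\varpi$, where $\epsi=\epsi(\Lambda,\lambda)$ is small. In \eqref{eq-chain}, take $\Phi(y)=y^2/2$ and let $\eta$ approximate $\varpi$. By Young's inequality,
$$
\int_\cQ\varpi(|Du|^2+u^2)\,dX\le C(\Lambda,\lambda)\int_\cQ\varpi(|g|^2+f^2)\,dX.
$$
This holds for any local solution in $\bR^{d+1}$ with $(\varpi+|\varpi_t|)(|Du|^2+u^2)\in L_1$. For $(a)$, apply it to the difference of the two solutions with $\varpi=e^{-\epsi(|t|+|x|)}$. For $(b)$, take $\varpi=\min\{1,(t_0-t)_+\}$. For $(c)$, take $\varpi=\min\{e^{\epsi(|t|+|x|)},n\}$ and let $n\to\infty$. H\"older's inequality then gives $u,Du\in L_p$, and compactly supported cutoffs of $u$ belong to $\cW_p(\cQ)$ and converge to $u$. For $(d)$, use \eqref{eq-chain} with $\eta\to1$ and a convex $\Phi$ that vanishes exactly on $[0,\infty)$. All remaining terms are nonnegative, so $u\Phi'(u)=0$.
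\end{proof}

\subsection{Local estimates}

We call a local solution \emph{homogeneous} if $\lambda=0$ and its data vanish.

\begin{lemma}\label{lem-moser}
Let $v$ be a homogeneous local solution in $\bQ_R(X_0)$, where $X_0\in\overline\cQ$ and $R\le R_0$. Then
\begin{equation}\label{eq-sub}
\int_\cQ\big(-|v|\eta_t+aD|v|\cdot D\eta\big)\,dX\le0\qquad\text{for all }0\le\eta\in C_c^\infty(\bQ_R(X_0)),
\end{equation}
and
$$
\sup_{\cQ_{R/2}(X_0)}|v|+R\,(|Dv|^2)^{1/2}_{\cQ_{R/2}(X_0)}\le C(d,\Lambda)\,(v^2)^{1/2}_{\cQ_R(X_0)}.
$$
\end{lemma}

\begin{proof}
Take $\Phi(y)=(y^2+\epsi^2)^{1/2}-\epsi$ in \eqref{eq-chain} and let $\epsi\to0$. This gives \eqref{eq-sub}, which says that $|v|$ is a subsolution of the pure conormal problem. The estimate follows from Caccioppoli's inequality and Moser's iteration \cite{Mo}. The iteration uses the domain only through the Sobolev inequality, which holds by \cite[Lemma 3.6]{CDL}.
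\end{proof}

We use the following known result on the pure problems. \emph{If $\cD=\p\cQ$ or $\cD=\emptyset$, then the conclusion of Theorem \ref{MT1} $(a)$ holds for every $p\in(1,\infty)$, with $\gamma,\theta,C$ depending only on $d,\Lambda,p$.} See \cite{BW1,DK} for the Dirichlet problem and \cite{BW2,DJK} for the conormal problem. For symmetric coefficients we need it only for $4/3<p<4$, where it is also the case $\Gamma=\emptyset$ of \cite[Theorem 2.4]{CDL}. Its local form is as follows.

\begin{lemma}\label{lem-pure}
Let $p>2$, and let Assumptions \ref{A1} and \ref{A2} hold with $\gamma,\theta$ small in terms of $d,\Lambda,p$. Let $\bQ_r(X)$ be as in Lemma \ref{lem-geo} $(a)$, and let $u$ be a local solution there with $\lambda=0$ and $u,g,f\in L_p(\cQ_r(X))$. Then $\eta u\in\cW_p(\cQ)$ for all $\eta\in C_c^\infty(\bQ_r(X))$, and
$$
\|Du\|_{L_p(\cQ_{r/2}(X))}\lesssim\big\|r^{-1}|u|+|g|+r|f|\big\|_{L_p(\cQ_r(X))}.
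$$
\end{lemma}

\begin{proof}
Rescale to $r=1$, and suppose that $Du$ is locally in $L_q$ for some $q\in[2,p]$. For a large fixed $\lambda$, the function $\eta u$ solves one of the pure problems in $\cQ$, with data $g^*\in L_p$ and $f^*\in L_q$ of bounded support. Let $q_1\in[q,p]$ satisfy $1/q-1/q_1<1/(d+2)$. By the parabolic embedding \cite[Lemma 3.8]{CDL}, \cite{KRW}, adjoint solutions are bounded locally in $L_{q'}$ by the $L_{q_1'}$ norm of their data. Hence \eqref{eq-dual} gives $D(\eta u)\in L_{q_1}$. After finitely many steps $f^*\in L_p$, and then $\eta u\in\cW_p(\cQ)$ by Proposition \ref{prop-L2} $(a)$ for the pure problem. The estimate follows from the global one by the iteration in the proof of \cite[Lemma 3.10]{CDL}, which is valid for every exponent.
\end{proof}

\section{Estimates with flat boundary and constant coefficients}\label{sec4}

In this section $a$ is a constant matrix satisfying \eqref{eq-ell} and \eqref{eq-skew}, $\phi$ satisfies \eqref{eq-lip} and $\phi(0,0)=0$, and
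$$
\Omega=\{x^1>0\},\qquad\cD=\{x^1=0,\ x^2>\phi(t,x'')\},\qquad\varrho(X)=|x^1|+|x^2-\phi(t,x'')|.
$$
Section \ref{sec3} applies at all scales. A function in $W^{0,1}_2(\cQ)$ belongs to $\cW_2(\cQ)$ if and only if its trace vanishes almost everywhere on $\cD$. Indeed, after a small translation in $x^2$ the trace vanishes near $\overline\cD$, and a partition of unity gives the approximation. We put $s_*=s_0$ if $\phi$ is independent of $t$, and $s_*=s_1$ otherwise.

\subsection{Fractional regularity across the separation}

The next proposition is the main step. Its constant does not depend on $M$.

\begin{proposition}\label{prop-frac}
Let $u\in\cW_2(\cQ)$ be the solution with $\lambda=1$, $g=0$, and $f\in L_2(\cQ)$, and let $0<s<s_*$. There is a function $N=N(t,x'')$ such that
$$
|u|\le N\varrho^{s/2}\quad\text{a.e. in }\cQ,\qquad\|N\|_{L_2(\bR\times\bR^{d-2})}\le C(d,\Lambda,k,s)\|f\|_{L_2(\cQ)}.
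$$
\end{proposition}

\begin{proof}
Assume that $\|f\|_{L_2}=1$. A hat denotes the unitary Fourier transform in $(t,x')$, with dual variables $\tau$ and $\xi=(\xi_2,\dots,\xi_d)$. The indices $j,l$ run from $2$ to $d$. Put $\mu=1+|\tau|^{1/2}+|\xi|$ and $\langle\xi_2\rangle=(1+\xi_2^2)^{1/2}$.

\emph{Step 1: the equation on the boundary.} Let $z$ be the strong solution of $\cP z-z=f$ in $\cQ$ with $z=0$ on $\p\cQ$. The $L_2$ norms of $z,z_t,Dz,D^2z$ are bounded, and hence so is the $L_2(\p\cQ)$ norm of $\beta=a^{11}D_1z|_{x^1=0}$. The function $w=u-z$ solves $\cP w-w=0$ in $\cQ$ and has the same trace $h$ as $u$.

Let $\mathsf a=(a+a^\top)/2$ and $\mathsf b=(a-a^\top)/2$, and set
$$
q(\xi)=\mathsf a^{11}\mathsf a^{jl}\xi_j\xi_l-(\mathsf a^{1j}\xi_j)^2,\qquad\nu=\big(\mathsf a^{11}(1+\ii\tau)+q(\xi)\big)^{1/2},\quad\operatorname{Re}\nu>0.
$$
Note that $q(\xi)/\mathsf a^{11}$ is the minimum of $a\tilde\xi\cdot\tilde\xi$ over all $\tilde\xi=(\xi_1,\xi)$ with $\xi_1\in\bR$. In particular $q(\xi)$ is comparable to $|\xi|^2$. Solving the ordinary differential equation in $x^1$, we find
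$$
\hat w=\hat h\,e^{-\zeta x^1},\qquad\zeta=(\nu+\ii\,\mathsf a^{1j}\xi_j)/\mathsf a^{11}.
$$
So the conormal derivative of $w$ has the transform $\cS\hat h$, where
$$
\cS=a^{11}\zeta-\ii\,a^{1j}\xi_j=\nu-\ii\,\mathsf b^{1j}\xi_j.
$$
Each of $\operatorname{Re}\zeta$, $|\zeta|$, $\operatorname{Re}\cS$, and $|\cS|$ is comparable to $\mu$. Since $D_1w\in L_2$, it follows that $h$ belongs to the real Hilbert space
$$
H=\Big\{\psi=\psi(t,x'):\int\mu|\hat\psi|^2<\infty,\ \psi=0\text{ a.e. on }\{x^2>\phi\}\Big\}.
$$
Take $\psi\in C_c^\infty(\{x^2<\phi\})$, and test \eqref{eq-weak} with the product of $\psi$ and a cutoff function of $x^1$. Integrating by parts for $w$ and $z$ separately, we get
\begin{equation}\label{eq-bdry}
\int\cS\,\hat h\,\overline{\hat\psi}\,d\tau d\xi=\int\hat\beta\,\overline{\hat\psi}\,d\tau d\xi.
\end{equation}
Such $\psi$ are dense in $H$: translate in $x^2$, mollify using the uniform continuity of $\phi$, and cut off. Hence \eqref{eq-bdry} holds for all $\psi\in H$.

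\emph{Step 2: the argument of the symbol.} Apply \eqref{eq-skew} to $e_1$ and the minimizing vector $\tilde\xi$ above. This gives $|\mathsf b^{1j}\xi_j|\le k\sqrt q$. Also $(\operatorname{Re}\nu)^2-(\operatorname{Im}\nu)^2\ge q$. By the Cauchy--Schwarz inequality,
$$
|\operatorname{Im}\cS|\le|\operatorname{Im}\nu|+k\sqrt q\le\sqrt{1+k^2}\,\operatorname{Re}\cS.
$$
For $\cS_0=\cS|_{\tau=0}$ we have in the same way $|\operatorname{Im}\cS_0|\le k\operatorname{Re}\cS_0$. Thus
\begin{equation}\label{eq-arg}
|\arg\cS|\le\tfrac\pi2(1-s_1),\qquad|\arg\cS_0|\le\tfrac\pi2(1-s_0).
\end{equation}

\emph{Step 3: a one-sided test function.} We claim that
\begin{equation}\label{eq-gain}
\int\mu\,\langle\xi_2\rangle^s|\hat h|^2\,d\tau d\xi\le C.
\end{equation}
For $\epsi\in(0,1)$ let
$$
m_\epsi(\xi_2)=(1-\ii\xi_2)^s(1-\ii\epsi\xi_2)^{-s}.
$$
This function is bounded and holomorphic in $\{\operatorname{Im}\xi_2>0\}$. By the Paley--Wiener theorem, the corresponding multiplier preserves the functions in $L_2(\bR)$ that vanish on a given half line $(y,\infty)$. It also preserves real-valued functions. Applying this on each line parallel to the $x^2$-axis, with $y=\phi(t,x'')$, we see that $\hat\psi=m_\epsi\hat h$ defines an element of $H$. On the real axis, $|\arg m_\epsi|\le\pi s/2$ and $|m_\epsi|\le\langle\xi_2\rangle^s\le1+|\xi|$.

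Let $s<s_1$. The real part of \eqref{eq-bdry} and \eqref{eq-arg} give
$$
\sin\frac{\pi(s_1-s)}2\int|\cS||m_\epsi||\hat h|^2\le\|\beta\|_{L_2}\|m_\epsi\hat h\|_{L_2}\le C\Big(\int|\cS||m_\epsi||\hat h|^2\Big)^{1/2}.
$$
The integrals are finite, and letting $\epsi\to0$ proves \eqref{eq-gain}.

Now let $\phi$ be independent of $t$, and let $s<s_0$. In this case $\hat\psi=\min\{|\tau|^{1/2},n\}\hat h$ also defines an element of $H$. The same argument, with $n\to\infty$, gives
\begin{equation}\label{eq-time}
\int\mu\,|\tau|^{1/2}|\hat h|^2\le C.
\end{equation}
Since $|\cS-\cS_0|\le C|\tau|^{1/2}$, the function $(\cS-\cS_0)\hat h$ is bounded in $L_2$. We move it to the right-hand side of \eqref{eq-bdry} and test with $m_\epsi\hat h$ again, now using the second bound in \eqref{eq-arg}. The result is $\int(1+|\xi|)\langle\xi_2\rangle^s|\hat h|^2\le C$. Together with \eqref{eq-time}, this proves \eqref{eq-gain}.

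\emph{Step 4: an embedding in two variables.} By \eqref{eq-gain} and the formula for $\hat w$, the functions $\langle D_2\rangle^{s/2}w$ and $\langle D_2\rangle^{s/2}Dw$ are bounded in $L_2(\cQ)$. The same is true for $z$, and hence for $u$. For fixed $(t,x'')$, let $U(x^1,x^2)$ be the even extension of $u$ in $x^1$, and let $\tilde U$ be its Fourier transform in $\bR^2$. Then
$$
N_0(t,x'')=\Big(\int_{\bR^2}(1+\xi_1^2+\xi_2^2)\langle\xi_2\rangle^s|\tilde U|^2\,d\xi_1d\xi_2\Big)^{1/2}
$$
is bounded in $L_2$. Because $0<s<1$, polar coordinates give
$$
\int_{\bR^2}\frac{\min\{1,r^2(\xi_1^2+\xi_2^2)\}}{(\xi_1^2+\xi_2^2)|\xi_2|^s}\,d\xi_1d\xi_2=C(s)\,r^s.
$$
By the Cauchy--Schwarz inequality, $U$ is H\"older continuous of order $s/2$, with seminorm at most $CN_0$. For almost every $(t,x'')$ it vanishes on $\{x^1=0,\ x^2>\phi(t,x'')\}$, and so at the endpoint of this half line. Hence $|u|\le CN_0\varrho^{s/2}$.
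\end{proof}

\subsection{Decay near the separation}

In this subsection $v$ is a homogeneous local solution in $\bQ_1$ with $|v|\le1$.

\begin{lemma}\label{lem-holder}
There is $\alpha=\alpha(d,\Lambda,M)\in(0,1/2)$ such that $|v|\lesssim\varrho^\alpha$ in $\cQ_{1/2}$.
\end{lemma}

\begin{proof}
Every $X$ lies within distance $\varrho(X)$ of $\Gamma$. By iteration, it is therefore enough to find $c_0=c_0(d,\Lambda,M)>0$ such that
$$
\sup_{\cQ_r(Y)}|v|\le(1-c_0)\sup_{\cQ_{Lr}(Y)}|v|\qquad\text{if }Y\in\Gamma\text{ and }\bQ_{Lr}(Y)\subset\bQ_1.
$$
Normalize so that $Y=0$, $r=1$, and the last supremum is $1$. By \eqref{eq-sub}, the even extension of $V=1-|v|$ is a nonnegative supersolution in $\bQ_L$ of a uniformly parabolic equation in divergence form. By \eqref{eq-lip}, $V=1$ on the subset
$$
E=\{x^1=0,\ -3<t<-2,\ 3M<x^2<4M,\ |x''|<1\}
$$
of $\cD$. By Lemma \ref{lem-moser}, $\|DV\|_{L_2(\cQ_{L/2})}\le C$. Integrating in $x^1$, we see that the average of $1-V$ over the layer $\{0<x^1<\epsi\}$ above $E$ is at most $C\epsi^{1/2}$. Choosing $\epsi$ small, we obtain a positive lower bound for the integral of $V$ over $(-3,-2)\times B_{6M}$. The weak Harnack inequality \cite{Mo,Tr} bounds this integral by $C\inf_{\bQ_1}V$.
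\end{proof}

\begin{proposition}\label{prop-model}
Let $2<p<p_*$, where the case in \eqref{eq-pstar} is determined by $\phi$. There is $\sigma=\sigma(d,\Lambda,k,M,p)>0$ such that
$$
\int_{\cQ_{1/2}\cap\{\varrho<r\}}|v|^p\,dX\lesssim r^{p+\sigma}\qquad\text{for all }r>0.
$$
\end{proposition}

\begin{proof}
Only small $r$ need be considered. Take a cutoff function of the form
$$
\eta=\eta_1(x^1)\,\eta_0\big(t,x'-x^1(a^{12},\dots,a^{1d})/a^{11}\big),
$$
with $\eta_1=1$ near zero. We arrange that $\eta$ is supported in $\bQ_{3/4}$ and equals $1$ in the part of $\bQ_{1/2}$ where $|x^1|<c_1(d,\Lambda)$. Since $\cB\eta=0$ on $\p\cQ$, the function $u=\eta v$ is a solution in $\cQ$ with $\lambda=1$, $g=0$, and
$$
f=(\cP\eta-\eta)v+(a+a^\top)D\eta\cdot Dv.
$$
By Lemma \ref{lem-moser}, $\|f\|_{L_2}\lesssim1$. For fixed $(t,x'')$, the set $\{\varrho<r\}$ has area $r^2$ in the half plane. Proposition \ref{prop-frac} and Lemma \ref{lem-holder} thus give, for $s<s_*$,
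$$
\int_{\cQ_{1/2}\cap\{\varrho<r\}}|v|^p\,dX\lesssim r^{\alpha(p-2)}\,r^{2+s}.
$$
The exponent exceeds $p$ if $p<2+s/(1-\alpha)$. This settles the first two cases.

If $\phi=0$, all derivatives of $v$ in $(t,x'')$ are homogeneous local solutions, with bounded $W^{0,1}_2(\cQ_{3/4})$ norms. This is \cite[Lemmas 4.3 and 4.5]{CDL}, whose proofs do not use symmetry. So Proposition \ref{prop-frac} applies to all derivatives of $u$ in $(t,x'')$. As $\varrho$ does not depend on $(t,x'')$, the Sobolev embedding in these variables yields $|u|\lesssim\varrho^{s/2}$ for $s<s_0$. The integral is then $O(r^{2+ps/2})$, and the exponent exceeds $p$ if $p<4/(2-s)$.
\end{proof}

\section{Proof of Theorem \ref{MT1}}\label{sec5}

\subsection{Approximation by the model problem}

\begin{lemma}\label{lem-comp}
Let $2<p<p_*$, and let $\sigma$ be as in Proposition \ref{prop-model}. There is $C_0=C_0(d,\Lambda,k,M,p)$ with the following property. For each $\kappa\in(0,1/8)$ there are $\gamma,\theta>0$, depending also on $\kappa$, such that under Assumptions \ref{A1} and \ref{A2},
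$$
\int_{\cQ_{R/4}(X_0)\cap\Sigma_{\kappa R}}|v|^p\,dX\le C_0\kappa^{p+\sigma}\int_{\cQ_R(X_0)}|v|^p\,dX
$$
for all $X_0\in\Gamma$, $R\le R_0$, and all homogeneous local solutions $v$ in $\bQ_R(X_0)$.
\end{lemma}

\begin{proof}
Fix $C_0$ and $\kappa$. Suppose that the inequality fails for sequences $\cQ^{(n)}$, $\cD_n$, $a_n$, $v_n$ with $\gamma_n,\theta_n\to0$. We rescale to $X_0=0$ and $R=1$, use the coordinates and the functions $\phi_n$ of Assumption \ref{A1} $(b)$, and normalize $\|v_n\|_{L_p(\cQ_1^{(n)})}=1$. Extend $v_n$ and $Dv_n$ by zero outside $\cQ^{(n)}$.

By Lemma \ref{lem-moser}, $v_n$ is bounded in $L_\infty(\bQ_{1/2})$ and $Dv_n$ is bounded in $L_2(\bQ_{1/2})$, by constants depending only on $d,\Lambda,p$. Using also the interior H\"older estimate, we pass to a subsequence with the following properties.
\begin{itemize}
\item $\phi_n\to\phi$ locally uniformly. The limit satisfies \eqref{eq-lip}, and it is independent of $t$, or zero, if all $\phi_n$ are.
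\item $\|a_n-a\|_{L_2(\cQ_1^{(n)})}\to0$ for a constant matrix $a$. It satisfies \eqref{eq-ell} and \eqref{eq-skew}, because these conditions define a closed convex set.
\item $v_n\to v$ boundedly almost everywhere in $\bQ_{1/2}$, where $v=0$ for $x^1<0$. The functions $Dv_n$ converge weakly in $L_2(\bQ_{1/2})$ to $Dv$ on $\{x^1>0\}$ and to zero elsewhere.
\end{itemize}

We check that $v$ is a homogeneous local solution in $\bQ_{1/2}$ of the model problem of Section \ref{sec4}, with $\cD=\{x^1=0,\ x^2>\phi\}$. We have
$$
\overline{\cD_n}\cap\bQ_1\subset\{|x^1|\le\gamma_n,\ x^2\ge\phi_n-\gamma_n\}.
$$
So any $\varphi\in C^\infty_\cD$ supported in $\bQ_{1/2}$ belongs to $C^\infty_{\cD_n}$ for large $n$, and \eqref{eq-weak} passes to the limit. Next, each point of $\cD\cap\bQ_{1/2}$ has a neighborhood $O$ with $\p\cQ^{(n)}\cap O\subset\cD_n$ for large $n$. The zero extensions of $v_n$ are then bounded in $W^{0,1}_2(O)$. Thus $v\in W^{0,1}_2(O)$, and its trace vanishes on $\cD\cap O$.

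Finally, $|x^1|\le\gamma_n$ and $|x^2-\phi_n|\le\gamma_n$ on $\Gamma_n\cap\bQ_1$. Hence, for large $n$, the points of $\bQ_{1/4}$ within distance $\kappa$ of $\Gamma_n$ satisfy $\varrho<5M\kappa$. Dominated convergence and Proposition \ref{prop-model}, rescaled to $\bQ_{1/2}$, give
$$
C_0\kappa^{p+\sigma}\le\int_{\bQ_{1/4}\cap\{\varrho<5M\kappa\}}|v|^p\,dX\le C(d,\Lambda,k,M,p)\,\kappa^{p+\sigma}.
$$
This is impossible if $C_0$ exceeds the last constant.
\end{proof}

\subsection{Decomposition and summation over scales}

\begin{proposition}\label{prop-hardy}
Let $2<p<p_*$ and $\lambda=R_0=1$. Let Assumptions \ref{A1} and \ref{A2} hold with $\gamma,\theta$ small in terms of $d,\Lambda,k,M,p$. If $F=|g|+|f|$ is bounded and has bounded support, then the solution $u\in\cW_2(\cQ)$ belongs to $\cW_p(\cQ)$, and
$$
\|Du\|_{L_p(\cQ)}+\big\|u/\min\{\delta,1\}\big\|_{L_p(\cQ)}\lesssim\|F\|_{L_p(\cQ)}.
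$$
\end{proposition}

\begin{proof}
\emph{Step 1: an energy inequality.} Put $u_n=\min\{|u|,n\}$. Use \eqref{eq-chain} with $\Phi''(y)=\min\{|y|,n\}^{p-2}$ and $\eta\to1$. Since $\Phi'(u)$ is comparable to $u\,u_n^{p-2}$, Young's inequality gives
$$
\int_\cQ u_n^{p-2}(|Du|^2+u^2)\,dX\lesssim\int_\cQ u_n^{p-2}F^2\,dX.
$$
By H\"older's inequality $\|u_n\|_{L_p}\lesssim\|F\|_{L_p}$. Letting $n\to\infty$, we obtain
\begin{equation}\label{eq-penergy}
\|u\|_{L_p(\cQ)}\lesssim\|F\|_{L_p(\cQ)},\qquad\int_\cQ\big|D|u|^{p/2}\big|^2\,dX\lesssim\int_\cQ|u|^{p-2}F^2\,dX.
\end{equation}
Moreover $|u|^{p/2}\in\cW_2(\cQ)$. Indeed, it is the limit of $u_n^{p/2}$, which are Lipschitz functions of $u$ vanishing at $u=0$.

\emph{Step 2: localized data.} Let $X_0\in\Gamma$ and $R\le1/(2L)$. Let $w\in\cW_2(\cQ)$ be the solution whose data are $(g,f)$ in $\cQ_R(X_0)$ and zero elsewhere. Step 1 applies to $w$. Apply \eqref{eq-poin}, with exponent $2$, to $|w|^{p/2}$ at the scales $2^{-j}R$, $j\ge0$. Multiplying by $2^{j+1}$ and summing, we find
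$$
J:=\int_{\Sigma_R}|w|^p\,\frac R\delta\,dX\lesssim R^2\int_\cQ\big|D|w|^{p/2}\big|^2\,dX\lesssim R^2\int_{\cQ_R(X_0)}|w|^{p-2}F^2\,dX<\infty.
$$
Since $\cQ_R(X_0)\subset\Sigma_R$, H\"older's inequality bounds the last integral by
$$
J^{1-2/p}\Big(\int_{\cQ_R(X_0)}F^p\,(\delta/R)^{p/2-1}\,dX\Big)^{2/p}.
$$
Consequently
\begin{equation}\label{eq-w}
\int_{\cQ_R(X_0)}|w|^p\,dX\le J\lesssim R^p\int_{\cQ_R(X_0)}F^p\,(\delta/R)^{p/2-1}\,dX.
\end{equation}

\emph{Step 3: iteration.} The function $e^{t-t_0}(u-w)$ is a homogeneous local solution in $\bQ_R(X_0)$. By Lemma \ref{lem-comp} and \eqref{eq-w},
$$
\int_{\cQ_{R/4}(X_0)\cap\Sigma_{\kappa R}}|u|^p\,dX\lesssim\kappa^{p+\sigma}\int_{\cQ_R(X_0)}|u|^p\,dX+R^p\int_{\cQ_R(X_0)}F^p\,(\delta/R)^{p/2-1}\,dX,
$$
with a constant independent of $\kappa$. Let $X_0$ run through a maximal $R/8$-separated subset of $\Gamma$. The sets $\cQ_{R/4}(X_0)$ cover $\Sigma_{\kappa R}$, and the sets $\cQ_R(X_0)$ have bounded overlap. For $I(R)=R^{-p}\int_{\Sigma_R}|u|^p\,dX$ we get
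$$
I(\kappa R)\le C_1\kappa^\sigma I(R)+C_1\kappa^{-p}\int_{\Sigma_R}F^p\,(\delta/R)^{p/2-1}\,dX.
$$
Fix $\kappa$ with $C_1\kappa^\sigma\le1/2$, and then fix $\gamma,\theta$ according to Lemmas \ref{lem-comp} and \ref{lem-pure}. Let $r_j=\kappa^j/(2L)$. As $p>2$, the sum of $(\delta/r_j)^{p/2-1}$ over all $j$ with $r_j>\delta$ is bounded. We add the inequalities for $R=r_0,\dots,r_n$, absorb the finite sum on the right, and let $n\to\infty$. This yields
$$
\sum_{j\ge0}I(r_j)\lesssim I(r_0)+\|F\|_{L_p}^p.
$$
With \eqref{eq-penergy}, we conclude that $\|u/\min\{\delta,1\}\|_{L_p}\lesssim\|F\|_{L_p}$.

\emph{Step 4: the gradient.} Choose a Whitney covering of $\overline\cQ\setminus\Gamma$ by cylinders $\bQ_{r/2}(X)$, with $r=\min\{\delta(X),1\}/L$, such that the cylinders $\bQ_r(X)$ have bounded overlap. Apply Lemma \ref{lem-pure} in each of them, with $f+u$ in place of $f$, and sum. This gives the bound for $Du$. The same lemma shows that $\eta\chi_ru\in\cW_p(\cQ)$ for all $r>0$ and $\eta\in C_c^\infty(\bR^{d+1})$. Since $\|uD\chi_r\|_{L_p}\lesssim\|u/\delta\|_{L_p(\Sigma_r)}\to0$ as $r\to0$, we have $u\in\cW_p(\cQ)$.
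\end{proof}

\subsection{Proof of Theorem \ref{MT1}}

First let the lower-order coefficients vanish, and let $\lambda\ge R_0^{-2}$. A parabolic dilation reduces $(a)$ to the case $\lambda=R_0=1$.

Consider bounded data with bounded support, and the solution $u\in\cW_2(\cQ)$. If $p\ge2$, then $u\in\cW_p(\cQ)$ and \eqref{eq-est} holds, by Propositions \ref{prop-L2} and \ref{prop-hardy}. If $p<2$, then $u\in\cW_p(\cQ)$ by Proposition \ref{prop-L2} $(c)$. In this case \eqref{eq-est} follows from \eqref{eq-dual} and the adjoint estimate with exponent $p'$. Approximation now gives a solution satisfying \eqref{eq-est} for all data in $L_p(\cQ)$. For $T<\infty$ we extend the data by zero and restrict the solution.

To prove uniqueness, let $u\in\cW_p(\cQ^T)$ have zero data, and let $\tilde f\in C_c^\infty(\cQ^T)$. The adjoint solution in $\cW_2(\cQ)$ with data $(0,\tilde f)$ belongs to $\cW_{p'}(\cQ)$, by what we have just proved. By Proposition \ref{prop-L2} $(b)$ it vanishes at all times after the support of $\tilde f$. Then \eqref{eq-dual} gives $\int\tilde fu\,dX=0$, so $u=0$.

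With lower-order terms, consider the map that sends $u$ to the solution, without such terms, with data $(g_i-a^iu,\ f-b^iD_iu-cu)$. In the norm $\|Du\|_{L_p}+\lambda^{1/2}\|u\|_{L_p}$ its Lipschitz constant is at most $CK\lambda^{-1/2}$. This is below $1/2$ for $\lambda\ge\lambda_0$, and $(a)$ follows.

For $(b)$, extend the data by zero to $t<0$. By the uniqueness in $\cQ^0$, a solution in $\cQ^T$ with $\lambda=\lambda_0$ and data vanishing for $t<0$ also vanishes for $t<0$. Thus $u$ is a solution as in $(b)$ if and only if the zero extension of $e^{-\lambda_0t}u$ is a solution in $\cQ^T$ with $\lambda=\lambda_0$ and data $e^{-\lambda_0t}(g,f)$. Now apply $(a)$. \qed

\section{Proof of Theorem \ref{MT2}}\label{sec6}

The idea of the example is the following. Let the Dirichlet part advance over a unit length at speed $1/\epsi$. The solution remains of size one at distance $\epsi$ ahead of the front, and it is depleted only in a layer of thickness $\epsi^{1/2}$. So the sweep can be repeated about $\epsi^{-1/2}$ times in unit time. In the variables $(t,x^1,x^2)$, this creates about $\epsi^{-3/2}$ cylinders of radius $\epsi$ in which $|Du|$ is of size $1/\epsi$. They contribute $\epsi^{5/2-p}$ to the integral of $|Du|^p$. We repeat the pattern inside each of them. In this section, implicit constants do not depend on $\phi$ or $\epsi$.

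\subsection{Construction of the separation}

Let $A\ge4$ be a large even integer, to be fixed as an absolute constant. Let $\ell\ge1$ be an integer, and put $n=(A\ell)^2$ and $\epsi=1/n$. Set
$$
t_i=\frac12+\frac i{2\ell},\qquad I_i=[t_i,t_i+3\epsi],\qquad 0\le i<\ell,
$$
and note that $3\epsi\le1/(4\ell)$. Define a continuous function $\psi:\bR\to[-1,0]$, vanishing outside the intervals $I_i$, as follows. For $0\le j<n$, it equals $-j\epsi$ on
$$
J_{ij}=[t_i+2j\epsi^2,\ t_i+(2j+1)\epsi^2],
$$
and it decreases linearly by $\epsi$ on the next interval of length $\epsi^2$. Thus $\psi(t_i+2\epsi)=-1$. On $[t_i+2\epsi,t_i+3\epsi]$ it returns linearly to zero. We have $|\psi'|\le1/\epsi$.

The \emph{children} of $[0,1]$ are the intervals $J_{ij}$ with $j\ge n/2$. There are $\ell n/2=\epsi^{-3/2}/(2A)$ of them. The children of any other interval are defined by an increasing affine map from $[0,1]$. Let $\cJ_0=\{[0,1]\}$, and let $\cJ_{m+1}$ consist of the children of the members of $\cJ_m$. Each $J\in\cJ_m$ has the form $[t_J,t_J+r_J^2]$ with $r_J=\epsi^m$. Put
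\begin{equation}\label{eq-phi}
\phi(t)=\sum_{m\ge0}\ \sum_{J\in\cJ_m}r_J\,\psi\Big(\frac{t-t_J}{r_J^2}\Big).
\end{equation}
The intervals in $\cJ_m$ are disjoint, so
$$
|\phi(t)-\phi(\tilde t)|\le\sum_{m\ge0}\min\{\epsi^m,\ \epsi^{-m-1}|t-\tilde t|\}\le4\epsi^{-1/2}|t-\tilde t|^{1/2}.
$$
Moreover $\psi-2\epsi\le\phi\le\psi$, and $\phi=0$ outside the intervals $I_i$. The terms of earlier generations are constant on each $J$, and therefore
\begin{equation}\label{eq-self}
\phi(t_J+r_J^2t)=\phi(t_J)+r_J\phi(t),\qquad 0\le t\le1.
\end{equation}

\subsection{Lower bounds for the solution}

In this subsection the separation is the graph of either \eqref{eq-phi} or $\psi$. Fix a nonzero function $0\le f_0\in C_c^\infty\big((-2,-1)\times\{x^1>0,\ x^2>1\}\big)$. Let $u\in\cW_2(\cQ)$ be the solution with data $(0,-f_0)$, and let $v$ be the even extension in $x^1$ of $e^{\lambda t}u$. Then $v\ge0$ by Proposition \ref{prop-L2} $(d)$, and $v$ is caloric in $\{t>-1\}\setminus\overline\cD$. In $\cQ$ it dominates the Green potential of $e^{\lambda t}f_0$ for the pure Dirichlet problem. Hence
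\begin{equation}\label{eq-start}
v\gtrsim e^{-2\lambda}\quad\text{on }[0,\tfrac12]\times\{1<x^1<2,\ -4<x^2<-3,\ |x''|<1\}.
\end{equation}

Let $Z=(Z^1,Z^2,Z'')$ be Brownian motion in $\bR^d$ with generator $\Delta$, started at $x$. The process $v(t-\tau,Z_\tau)$ is a nonnegative local martingale until $(t-\tau,Z_\tau)$ reaches $\overline\cD$. By Fatou's lemma, for $0\le t'<t$,
\begin{equation}\label{eq-prob}
v(t,x)\ge\mathbb E\big[v(t',Z_{t-t'});\ (t-\tau,Z_\tau)\notin\overline\cD\text{ for }0\le\tau\le t-t'\big].
\end{equation}
For an interval $J$ of the construction, let $h_J$ be the infimum of $v$ over
$$
E_J=[t_J,t_J+\tfrac12r_J^2]\times\{r_J<x^1<2r_J,\ -4r_J<x^2-\phi(t_J)<-3r_J,\ |x''|<1\}.
$$
The set in \eqref{eq-start} is $E_{[0,1]}$.

\begin{lemma}\label{lem-lower}
One can choose $A$ and $c_0=c_0(d)>0$ so that the following hold for every $\ell$.
\begin{enumerate}[$(a)$]
\item For the graph of \eqref{eq-phi}, $h_{J'}\ge c_0h_J$ whenever $J'$ is a child of $J$.
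\item For the graph of $\psi$, $v(t,x)\ge c_0h_{[0,1]}$ whenever
$$
t_i+\tfrac32\epsi\le t\le t_i+2\epsi,\qquad x^1=\sqrt\epsi,\qquad-\tfrac34<x^2<-\tfrac12,\qquad|x''|<1.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq-prob} and the independence of $Z^1$, $Z^2$, and $Z''$. If $|x''|<1$, then at any given time not exceeding $1$ the process $Z''$ is in the unit ball with probability at least $c(d)>0$. So we only have to consider $Z^1$ and $Z^2$.

$(a)$ By \eqref{eq-self} and Brownian scaling, we may assume that $J=[0,1]$ and $J'=J_{ij}$. Let $(t,x)\in E_{J'}$ and take $t'=0$. Then
$$
\tfrac12\le t\le1,\qquad 0<x^1<1,\qquad-\tfrac32<x^2<-j\epsi-3\epsi<-\tfrac12.
$$

Consider first $Z^1$. We have $Z^1_t\in(1,2)$ with probability at least an absolute constant $c_1>0$. The density of $Z^1_\tau$ is at most $C\tau^{-1/2}$. By the Markov property and the reflection principle, $Z^1$ therefore has a zero in $[\tau,\tau+3\epsi]$ with probability at most $C(\epsi/\tau)^{1/2}$. For $1\le\nu\le i$, the condition $t-\tau\in I_{i-\nu}$ forces $\tau\ge\nu/(4\ell)$. Hence the probability that $Z^1_\tau=0$ for some $\tau$ with $t-\tau\in I_0\cup\dots\cup I_{i-1}$ is at most
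\begin{equation}\label{eq-union}
C\sum_{\nu=1}^{\ell}\Big(\frac{\epsi\ell}\nu\Big)^{1/2}\le 2C\epsi^{1/2}\ell=\frac{2C}A.
\end{equation}
This is less than $c_1/2$ if $A$ is large.

Next consider $Z^2$. For $0\le\tau\le t-t_i$, the staircase shape of $\psi$ gives
$$
\phi(t-\tau)\ge\psi(t-\tau)-2\epsi\ge-j\epsi+\frac{\tau-\epsi^2/2}{2\epsi}-2\epsi>x^2+\frac\epsi2+\frac\tau{2\epsi}.
$$
The event that $Z^2_\tau-x^2<\epsi/2+\tau/(2\epsi)$ for all $\tau\ge0$ has probability $1-e^{-1/4}>1/5$. Fix an absolute $\tau_0\in(0,1/4)$ such that $\sup_{\tau\le\tau_0}|Z^2_\tau-x^2|<1/8$ with probability at least $9/10$. Take $A$ so large that $2\epsi\le\tau_0$. Both events occur with probability at least $1/10$, and then $Z^2$ is negative up to time $\tau_0$ and $Z^2_{\tau_0}\in(-2,-1/4)$. We use the first event only for $\tau\le\tau_0$, and apply the Markov property at $\tau_0$. With conditional probability bounded below, $Z^2$ stays negative during the remaining time $t-\tau_0\in[1/4,1]$ and ends in $(-4,-3)$.

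On the intersection of these events, the path $(t-\tau,Z_\tau)$ avoids $\overline\cD$. Indeed, $Z^2<\phi$ during $I_i$, $Z^1\ne0$ during $I_0,\dots,I_{i-1}$, and $Z^2<0=\phi$ at all other times. The path ends in $E_J$, so \eqref{eq-prob} proves $(a)$.

$(b)$ With probability at least an absolute constant, $Z^1$ stays in $(0,2\sqrt\epsi)$ up to time $2\epsi$ and $Z^1_t\in(1,2)$. For large $A$, by \eqref{eq-union}, at least half of this probability remains after we exclude zeros during $I_0,\dots,I_{i-1}$. With probability bounded below, $Z^2$ stays negative up to time $t$ and ends in $(-4,-3)$. Again the path avoids $\overline\cD$ and ends in $E_{[0,1]}$.
\end{proof}

\subsection{Proof of Theorem \ref{MT2}}

$(a)$ Let $p>5/2$ and use the graph of \eqref{eq-phi}. Let $J\in\cJ_m$ and $r=r_J$. For $t_J\le t\le t_J+r^2/2$ we have $\phi(t)=\phi(t_J)$. Thus, for almost every such $(t,x'')$, the function $v$ vanishes on a boundary segment of length $r$ of the rectangle
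$$
\{0<x^1<2r,\ -4r<x^2-\phi(t_J)<r\}.
$$
The Poincar\'e inequality in this rectangle gives
$$
\int_J\int_{\Omega\cap B_{10}}|Dv|^p\,dx\,dt\gtrsim r^{-p}\int_{E_J}v^p\,dX\gtrsim r^{4-p}h_J^p.
$$
We sum over $J\in\cJ_m$ and use Lemma \ref{lem-lower} $(a)$ and \eqref{eq-start}:
$$
\int_0^1\int_{\Omega\cap B_{10}}|Dv|^p\,dx\,dt\gtrsim e^{-2\lambda p}\Big(\frac{c_0^p}{2A}\,\epsi^{5/2-p}\Big)^m.
$$
Choose $\ell$, independently of $\lambda$, so large that the number in parentheses exceeds $1$. Letting $m\to\infty$, we see that $Du\notin L_p(\cQ)$. By Proposition \ref{prop-L2} $(a)$, there is no solution in $\cW_p(\cQ)$ with data $(0,-f_0)$.

If $p<5/3$, construct $\phi$ and $u$ for the exponent $p'>5/2$. The problem for the graph of $\phi(-t)$ is the time reversal of the adjoint problem for $\phi$. Its $L_2$ solutions with bounded data of bounded support belong to $\cW_p(\cQ)$, by Proposition \ref{prop-L2} $(c)$. If all of them satisfied \eqref{eq-est}, then \eqref{eq-dual} would give $Du\in L_{p'}(\cQ)$, which is false.

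$(b)$ By \eqref{eq-dual} and time reversal, it suffices to treat $p>2$. Use the graph of $\psi$, with a parameter $\lambda'\in(0,1]$ in place of $\lambda$. Let $g=(g_1,0,\dots,0)$ with $g_1=\int_{x^1}^\infty f_0(t,y,x')\,dy$. The test functions vanish on the part of $\p\cQ$ where $g_1\ne0$, so $u$ is also the solution with data $(g,0)$. For the points $(t,x)$ in Lemma \ref{lem-lower} $(b)$ we have $\psi(t)\le-3/4<x^2$, and hence $v(t,0,x')=0$. That lemma, \eqref{eq-start}, and H\"older's inequality in $x^1\in(0,\sqrt\epsi)$ give
$$
\|Du\|_{L_p(\cQ)}^p\gtrsim\ell\epsi\cdot\epsi^{(1-p)/2}=A^{-1}\epsi^{1-p/2}.
$$
This is unbounded as $\ell\to\infty$, while $g$ is fixed.

A parabolic dilation turns this into the problem for the Lipschitz function $r\psi(t/r^2)$ with the parameter $\lambda=\lambda'/r^2$. It does not change the ratio $\|Du\|_{L_p}/\|g\|_{L_p}$. The modulus of continuity of the new graph is at most $\min\{r,\epsi^{-1/2}\tau^{1/2}\}$. Given $\epsi$ and $\lambda$, we choose $r$ so small that $\lambda r^2\le1$ and this modulus is at most $\omega(\tau)$ for all $\tau$. \qed

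\end{document}
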